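# Quantum revivals of free fields on any closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational revivals found by Cardy and by Dowker for free conformal fields on odd spheres are shown to be an effect of closed geodesics, for which modular invariance is not needed. The leading high temperature return amplitude is calculated, for bosons and fermions, on every closed manifold of dimension $d\ge2$. This settles the case of even spheres and, for a scalar field on an analytic manifold, leaves only four patterns of revival. The lifetime of the revivals for non-conformal coupling is found. On spheres, the amplitude between revivals is shown to obey a limit law with power tails.

## 1. Introduction and summary

Cardy, [1], extending his two-dimensional work, [2], studied the return amplitude
$$A(t)=|\langle\psi_0|e^{-iHt}|\psi_0\rangle|$$
of a free conformal scalar on the unit $d$-sphere. The normalised initial state is $\psi_0\propto e^{-\beta H/4}|D\rangle$, with $|D\rangle$ a boundary state. For small $\beta$, the initial decay of $\log A$ is echoed at each rational value, $h/k$, of $s=t/\pi$. Dowker, [3], treated all odd $d$, obtaining the attenuation $k^{-d-1}$, and added spin-half fields.

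Both arguments rest on the modular invariance of Eisenstein series, which is unavailable for even $d$. Rational revivals are visible there too, and their mechanism is left as an open question in [3].

Two other lines of work bear on this question. Lambert series of either parity have known expansions at a fixed root of unity, [4,5]. The even sphere asymptotics at a fixed rational could be extracted from these, and I make no claim to that much. Also, Benjamin et al., [6], obtain a similar attenuation, without modular invariance, when a rational *rotation* is inserted in a thermal trace. The first method needs an arithmetic spectrum and the second an isometry. The main result here needs neither.

Section 2 sets up the problem. Section 3 treats spheres of both parities, with an error bound that is uniform in $h$ and $k$ and is attained. Section 4 contains the main result, equation (10), which gives the position, height and profile of every leading order revival on any closed manifold. Spherical factors are examples, in section 5. Section 6 finds how long the revivals last when the coupling is not conformal. Section 7 shows what survives of modular invariance on even spheres and uses it to find the distribution of $\log A$ at a random time. The longer proofs are in two appendices.

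## 2. The return amplitude

Let $\mathcal M$ be a smooth, closed, connected Riemannian manifold of dimension $d\ge2$. The propagating operator is $D=\nabla^*\nabla+V$, on functions or on a Hermitian bundle, with $V$ smooth and Hermitian. This includes the squared Dirac operator. I assume $D>0$. The single particle energies, $\omega_j$, are the eigenvalues of $P=\sqrt D$, and $K(\tau)={\rm Tr}\,e^{-\tau P}$ is the cylinder kernel.

With $\epsilon=1$ for bosons and $\epsilon=-1$ for fermions, the logarithm of the partition function, less its vacuum part, is
$$\Xi_\epsilon(\tau)=-\epsilon\sum_j\log(1-\epsilon e^{-\tau\omega_j})=\epsilon\sum_{m=1}^\infty\frac{\epsilon^m}{m}K(m\tau).\tag{1}$$

Put $u=\beta/2+it$. Up to vacuum factors, an oscillator contributes $(1-e^{-2u\omega})^{-1/2}$ to $\langle D|e^{-uH}|D\rangle$, and a pair of fermion modes joined by the boundary state contributes $1+e^{-2u\omega}$. Hence, as in [1,3],
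$$\log A(t)=\tfrac12\,\Xi_\epsilon(\beta)\,({\rm Re}\,Y-1),\qquad Y=\frac{\Xi_\epsilon(\beta+2it)}{\Xi_\epsilon(\beta)}.\tag{2}$$
Everything below concerns $Y$, from which overall normalisations cancel.

Weyl's law gives, for a constant $a>0$,
$$K(\beta)\sim a\beta^{-d}\quad(\beta\to0),\qquad |K(\tau)|\le C\,({\rm Re}\,\tau)^{-d}\quad({\rm Re}\,\tau>0).\tag{3}$$
The $m$th term of $\beta^d\,\Xi_\epsilon(\beta+2it)$ is therefore at most $Cm^{-d-1}$ for all $t$ and $\beta$, so *limits may be taken term by term*. In particular,
$$\Xi_\epsilon(\beta)\sim\epsilon\,a\,{\rm Li}_{d+1}(\epsilon)\,\beta^{-d},\qquad {\rm Li}_{d+1}(x)=\sum_{m\ge1}\frac{x^m}{m^{d+1}}.\tag{4}$$

By a revival I mean a non-zero limit of $Y$ as $\beta\to0$. It is *full* if the limit is 1. Throughout, $z=1+iy$, and $h$ and $k\ge1$ are coprime integers.

## 3. Spheres of either parity

For the conformal scalar and the massless spinor on S$^d$ the kernels are, respectively,
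$$K(\tau)=\frac{a\cosh(\tau/2)}{(2\sinh(\tau/2))^d},\qquad K(\tau)=\frac{a}{(2\sinh(\tau/2))^d}.\tag{5}$$
Their poles are at $2\pi in$ and they decay exponentially in ${\rm Re}\,\tau$. For ${\rm Re}\,\tau>0$,
$$K(\tau+2\pi i)=\chi K(\tau),\qquad |K(\tau)|\le C\sum_{n\in\mathbb Z}|\tau-2\pi in|^{-d},\tag{6}$$
where $\chi=(-1)^{d-1}$ for the scalar and $\chi=(-1)^d$ for the spinor.

Set $\tau=\beta z+2\pi ih/k$ in (1), with $y$ bounded and $\beta\le1/2$. The terms $m=jk$ sum exactly to
$$\frac{\epsilon}{k}\sum_{j\ge1}\frac{\eta^j}{j}K(jk\beta z)=\frac{\epsilon\eta}{k}\,\Xi_\eta(k\beta z),\qquad\eta=\epsilon^k\chi^h.$$

For the other terms I use the bound in (6). The integer $r=mh-nk$ is non-zero, and $|m\tau-2\pi in|$ exceeds a constant times $m\beta+|r|/k$. For a given $r$, $m$ runs over one residue class modulo $k$, and determines $n$. Up to a constant, the smallest $m$ contributes at most $(k/|r|)^d$, and the rest at most
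$$\frac1k\Big(\frac k{|r|}\Big)^d\sum_{l\ge1}\frac1{l\,(1+l\beta/|r|)^{d}}\le\frac Ck\Big(\frac k{|r|}\Big)^d\log\Big(2+\frac{|r|}\beta\Big).$$
The sum over $r$ converges since $d\ge2$. So, uniformly in $h$ and $k$,
$$\Xi_\epsilon(\beta z+2\pi ih/k)=\frac{\epsilon\eta}{k}\,\Xi_\eta(k\beta z)+O\big(k^d+k^{d-1}\log(1/\beta)\big).\tag{7}$$

*In every dimension, the revival at $h/k$ is the thermal function of the same field at a temperature $k$ times lower, quantised with the statistics $\eta$.* The wrongly quantised fields of [1,3] appear when $\eta\ne\epsilon$. Equation (7) is a real time counterpart of the folding formula of [6].

By (4), the first term in (7) dominates if $k=o(\beta^{-d/(2d+1)})$. Then
$$Y\sim\frac R{z^d},\qquad R=\frac1{k^{d+1}}\,\frac{{\rm Li}_{d+1}(\epsilon^k\chi^h)}{{\rm Li}_{d+1}(\epsilon)}.\tag{8}$$
With $c=1-2^{-d}$, the values are as follows.

| field | $d$ | $k^{d+1}R$ |
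|---|---|---|
| scalar | odd | $1$ |
| scalar | even | $1$ for $h$ even, $-c$ for $h$ odd |
| spinor | odd | $1$ for $h+k$ odd, $-1/c$ for $h+k$ even |
| spinor | even | $1$ for $k$ odd, $-1/c$ for $k$ even |

The odd rows reproduce [3], including the ratio $7/8$ on the three-sphere.

The range of $k$ cannot be enlarged. Take $h=1$, $y=0$ and $k$ of order $\beta^{-d/(2d+1)}$. By dominated convergence, the terms with $m\le k/2$ sum to
$$\epsilon a\,{\rm Li}_{d+1}(\epsilon)\,(k/2\pi i)^d\,(1+o(1)).$$
In the remaining error terms $1/m<2/k$, so they total $O(k^{d-1}\log(1/\beta))$. The error in (7) is thus as large as the main term. For even $d$ it is also real to leading order, and so shows up in $A$.

## 4. Any manifold

Let $\phi_T$ be the geodesic flow on the unit cosphere bundle, $S^*\mathcal M$, and $\mu$ the Liouville measure, of total mass 1. Let $\Pi_T$ be the fixed set of $\phi_T$, which consists of the geodesics that close after a length $T$.

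At almost every point of $\Pi_T$, the symbol of $e^{-iTP}$ is a unitary matrix, $u_T$. For a scalar, $u_T=i^{-\sigma}$, where the integer $\sigma$ is the Maslov index, [7]. On a bundle this is multiplied by the holonomy round the geodesic. It does not depend on $V$.

Suppose that $\beta\to0$, $T'\to T$ and $(T'-T)/\beta\to y$, where $y=\pm\infty$ is allowed. Let $B$ be a classical pseudodifferential operator of order zero with principal symbol $b$, and let $f$ be continuous and $O(e^{-\lambda/2})$ on $(0,\infty)$. It is shown in Appendix A that
$$\beta^d\,{\rm Tr}\big(e^{-iT'P}Bf(\beta P)\big)\to\frac a{\Gamma(d)}\int_0^\infty f(\lambda)e^{-iy\lambda}\lambda^{d-1}d\lambda\int_{\Pi_T}{\rm tr}(u_Tb)\,d\mu.\tag{9}$$
Here ${\rm tr}\,1=1$, and the right side means zero if $y$ is infinite.

Equation (9) is a version of the leading singularity of the wave trace. The idea belongs to Duistermaat and Guillemin, [7], and, for general fixed sets, to Safarov, [8], and Zelditch, [9]. I include a proof because I need $T'$ to vary.

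Take $B=1$ and $f=e^{-m\lambda}$, and replace $T',T,y$ by $2mt,mT,my$. Then
$$\beta^dK\big(m(\beta+2it)\big)\to\frac{a\,\rho(mT)}{(mz)^d},\qquad\rho(T)=\int_{\Pi_T}{\rm tr}\,u_T\,d\mu.$$
Summing term by term gives the main result.

*On any closed manifold, if $\beta\to0$, $2t\to T$ and $(2t-T)/\beta\to y\in[-\infty,\infty]$, then*
$$Y\to\frac{R(T)}{(1+iy)^d},\qquad R(T)=\frac1{{\rm Li}_{d+1}(\epsilon)}\sum_{m=1}^\infty\frac{\epsilon^m\rho(mT)}{m^{d+1}}.\tag{10}$$

Every bounded sequence of times has a subsequence of this kind, so (10) misses no revival at bounded times. It has four consequences.

(i) *If the closed geodesics have measure zero, there are no revivals.* More precisely, $Y\to0$ uniformly on compact intervals of $t>0$. This covers flat tori and negatively curved manifolds.

(ii) *A scalar field has a full revival at some $T>0$ if and only if the geodesic flow is periodic.* Since $|\rho|\le1$, a limit of 1 forces $y=0$ and $\rho(T)=1$. The closed set $\Pi_T$ then has full measure, and so is everything. Conversely, if $\phi_L=1$, then $e^{-iLP}$ is pseudodifferential, so that $u_{nL}=u_L^n$. Hence $u_{4L}=1$ and $R(4L)=1$.

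(iii) Suppose the flow is periodic, with least period $L$. It is then a circle action on a connected manifold, and the fixed set of any element other than the identity has measure zero. So $\rho(T)$ vanishes unless $T\in L\mathbb Z$. It follows that $R(T)=0$ when $T/L$ is irrational, while
$$R(Lh/k)=\frac1{k^{d+1}\,{\rm Li}_{d+1}(\epsilon)}\int{\rm tr}\,{\rm Li}_{d+1}(\epsilon^ku_L^h)\,d\mu.\tag{11}$$
For a scalar boson, $u_L$ is a continuous fourth root of unity. It is therefore a constant, $\chi$, and
$$R(Lh/k)=\frac{{\rm Li}_{d+1}(\chi^h)}{\zeta(d+1)\,k^{d+1}},\qquad\chi\in\{1,-1,i,-i\}.\tag{12}$$

(iv) If the metric is real analytic, $\Pi_T$ is an analytic subset of the connected manifold $S^*\mathcal M$. It therefore has measure zero or is everything. *For a scalar field on an analytic manifold, either there is no revival at any $T>0$, or the revivals occur exactly at the rational multiples of $L$, in one of the four patterns (12).*

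The mechanism can now be stated. The $m$th term of (1) describes a particle that winds $m$ times round the thermal circle and so travels a distance $2mt$. It contributes at leading order only if its geodesic closes. At $2t=Lh/k$ this selects the multiples of $k$, which gives the factor $k^{-d-1}$.

On S$^d$ a great circle has $2(d-1)$ conjugate points and spin holonomy $-1$, in agreement with the values of $\chi$ in (6). Even and odd spheres differ only by this sign.

## 5. Spherical factors

Let a finite group $\Gamma$ act freely and isometrically on S$^d$. The flow on S$^d/\Gamma$ has period $T$ only if some $\gamma\in\Gamma$ satisfies $\gamma x=x\cos T+\xi\sin T$ for an open set of orthonormal pairs $(x,\xi)$. Varying $\xi$ forces $\sin T=0$ and $\gamma=\pm1$.

If $-1\notin\Gamma$, then $L=2\pi$, and the scalar revivals are those of the sphere. The short geodesics of a lens space have measure zero and play no part.

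If $-1\in\Gamma$, then $L=\pi$. Only even $l$ survive in $\omega=l+(d-1)/2$, so $\chi=(-i)^{d-1}$. On even-dimensional projective spaces $\chi$ is imaginary, and a new shape appears. For $\mathbb{RP}^2$, at $2t=\pi+\beta y$, one has ${\rm Li}_3(-i)=-(3\zeta(3)+i\pi^3)/32$ and
$${\rm Re}\,Y\to-\frac{3(1-y^2)+2\pi^3y/\zeta(3)}{32\,(1+y^2)^2}.\tag{13}$$
This is not a multiple of the initial decay, and it is mostly odd in $y$.

The periodic lune S$^d/\mathbb Z_q$ of [3] is singular, but can be dealt with by inspection. Its kernel is proportional to $\coth(q\tau/2)\,{\rm cosech}^{d-1}(\tau/2)$. The poles at $2\pi in$ have order $d$, and the others are simple. So $\rho$ is that of the sphere. This proves the statement in [3] that the attenuation does not depend on $q$.

Finally, Zoll's deformations of the two-sphere, [10], revive exactly as the round one does to leading order, although their spectra are not known explicitly.

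## 6. Non-conformal coupling

Equation (10) does not involve $V$. Cardy found numerically, [1], that a non-conformal coupling leaves the early revivals on S$^3$ almost intact, apart from an asymmetry, and spoils the later ones. I now calculate the crossover, for a scalar boson and any periodic flow.

By [11,12],
$$e^{-iLP}=\chi\,e^{-iLW/P},$$
where $W$ is a self-adjoint pseudodifferential operator of order zero that commutes with $P$. Let $w$ be its principal symbol. On the round sphere, if $D$ is the conformal operator plus a potential $U$, then $w$ is half the average of $U$ over the great circle, [11]. For constant $U$ this follows from $\omega^2=(l+(d-1)/2)^2+U$.

Take
$$2t=Lh/k+NL+\beta y,$$
with $h,k,y$ fixed, and with integers $N$ such that $\chi^N=1$ and $\kappa_\beta=NL\beta\to\kappa$. Then, exactly,
$$K\big(m(\beta+2it)\big)={\rm Tr}\big(e^{-imLhP/k}\,g(\beta P,W)\big),\qquad g(\lambda,w)=e^{-mz\lambda-im\kappa_\beta w/\lambda}.$$

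By Weyl's law, small and large $\lambda$ contribute arbitrarily little to $\beta^dK$, uniformly in $\beta$. On the compact set that remains, $g$ is uniformly approximated by finite sums of terms $f(\lambda)w^p$. Equation (9) applies to each term, with $B=W^p$. The limit vanishes unless $m=jk$, and then $u=\chi^{jh}$.

Rescale $\lambda\to\lambda/m$ and define
$$G(z,\gamma)=\frac1{\Gamma(d)}\int_0^\infty\lambda^{d-1}e^{-z\lambda-i\gamma/\lambda}\,d\lambda,\tag{14}$$
which is a Macdonald function of order $d$, up to powers. The sum over $m$ gives
$$Y\to\frac1{\zeta(d+1)\,k^{d+1}}\sum_{j=1}^\infty\frac{\chi^{jh}}{j^{d+1}}\int G(z,j^2k^2\kappa w)\,d\mu.\tag{15}$$
At $\kappa=0$ this is (12).

For fixed $y$, $G\to0$ as $|\gamma|\to\infty$, by the Riemann–Lebesgue lemma. Time enters (15) through the combination $k^2\kappa w$. So *a revival with denominator $k$ fades on the time scale $1/(k^2\beta|w|)$*, and the fine ones go first. For $\gamma\ne0$, ${\rm Re}\,G$ is not even in $y$, which is consistent with the asymmetry seen in [1].

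Also, $|G|<1$ unless $y=\gamma=0$. Hence *full revivals survive at $\kappa\neq0$ if and only if $w$ vanishes identically.* Among constant couplings on the sphere, this singles out the conformal one.

## 7. Between the revivals

I return to the conformal fields (5). Let $\sum_{j\le d}a_j\tau^{-j}$ be the polar part of $K$ at the origin, so that $a_d=a$. By parity, only $j\equiv d$ modulo 2 occur. The scalar kernel is a derivative and has no residue. Thus $a_1\ne0$ only for the spinor with $d$ odd, when $\chi=-1$. In all cases,
$$K(\tau)=\frac{a_1}{2\sinh(\tau/2)}+\sum_{j=2}^da_j\sum_{n\in\mathbb Z}\frac{\chi^n}{(\tau-2\pi in)^j}.\tag{16}$$
Indeed, the difference of the two sides is entire, is periodic up to sign, and vanishes as $|{\rm Re}\,\tau|\to\infty$.

Write $\beta+2it=2\pi(\delta+is)$. Introduce the lattice $\Lambda_s\subset\mathbb C$, of unit covolume, and the character $\psi$ on it, by
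$$v=m\sqrt\delta+\frac{i(ms-n)}{\sqrt\delta},\qquad\psi(v)=\epsilon^m\chi^n,\qquad m,n\in\mathbb Z.$$
Substituting (16) into (1) gives, apart from the $a_1$ term, the exact formula
$$\Xi_\epsilon(\beta+2it)=\epsilon\sum_{j=2}^d\frac{a_j\,F_j(\Lambda_s,\psi)}{(2\pi)^{(j+1)/2}\,\beta^{(j-1)/2}},\qquad F_j(\Lambda,\psi)=\sum_{v\in\Lambda,\ {\rm Re}\,v>0}\frac{\psi(v)}{v^j\,{\rm Re}\,v}.\tag{17}$$

The $a_1$ term is small on average. Since $|\sinh(m\tau/2)|^2=\sinh^2(m\beta/2)+\sin^2(\pi ms)$, its mean modulus over $s$ is $O(\log^2\beta)$.

For odd $d$, the summand of $F_j$ is even in $v$. The sum can be extended over both half planes, and one $\tau$ derivative produces the Eisenstein series of [3]. For even $d$, the extension brings in ${\rm sign}({\rm Re}\,v)$, and no modular form results. However, $F_j$ still depends only on the lattice and its character, and not on a choice of basis. This remnant of modular invariance is enough to determine the statistics.

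Let $X$ be the space of pairs $(\Lambda,\psi)$, with its invariant probability measure. Here $\psi$ is trivial for the scalar on an odd sphere. In the other three cases it ranges over the three non-trivial sign characters of $\Lambda$. Appendix B shows that each $F_j(\Lambda_s,\psi)$ converges in distribution to $F_j$ on $X$. The terms with $j<d$ in (17) carry smaller powers of $1/\beta$, and so drop out.

*For $t$ chosen uniformly from any fixed interval, as $\beta\to0$,*
$$\frac{\epsilon}{a}\,(2\pi)^{(d+1)/2}\,\beta^{(d-1)/2}\,\big(2\log A(t)+\Xi_\epsilon(\beta)\big)\longrightarrow{\rm Re}\,F_d\quad\text{in distribution}.\tag{18}$$

The tails of the limit are also found in Appendix B. As $x\to\infty$,
$${\rm Prob}(\pm{\rm Re}\,F_d>x)\sim C_\pm\,x^{-\alpha},\qquad\alpha=\frac2{d+1},\tag{19}$$
with
$$C_\pm=\frac{\zeta(d+1)^\alpha}{\pi^2}\times\begin{cases}3I_\pm,&\psi\text{ trivial},\\ I_\pm+2c^\alpha I_\mp,&\text{otherwise},\end{cases}\qquad I_\pm=\int_{-\pi/2}^{\pi/2}\Big(\pm\frac{\cos d\theta}{\cos\theta}\Big)_+^\alpha d\theta.\tag{20}$$
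The subscript $+$ denotes the positive part. Both $I_+$ and $I_-$ are finite and non-zero.

The typical departure of $\log A$ from its plateau is therefore of order $\beta^{-(d-1)/2}$. The root mean square departure over a period is far larger, since the peak at $t=0$ alone makes it at least of order $\beta^{1/2-d}$. The power spectra of [1,3] are thus dominated by rare times, and the limit law has no mean.

On an even sphere, the scalar and the spinor have the same limit law, apart from normalisation and the sign $\epsilon$.

The use of random lattices for arithmetic sums is due to others; see Marklof, [13], and Dolgopyat and Fayad, [14]. The closest limit laws known to me are for cotangent sums, [15,16]. I have not seen (18) or (19) elsewhere.

## 8. Discussion and conclusion

Rational revivals of free fields require closed geodesics of positive measure. They do not require odd dimension, an exact spectrum or conformal invariance. Conformal coupling is what keeps them alive at times of order $1/\beta$.

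The limits of the analysis should be noted. Equations (10) and (15) give only the order $\beta^{-d}$ part of $\log A$, so a full revival need not mean $A\to1$. Isolated closed geodesics can produce weaker features, which I have not calculated. The uniform bound (7) and the limit law (18) are proved only for conformal fields on round spheres. Interactions are not considered.

## Appendix A. The trace formula

I use the following standard facts, [7,8,17].

(a) For $f\in C_c^\infty(0,\infty)$, $f(\beta P)$ is a semiclassical pseudodifferential operator with principal symbol $f(|\xi|)$. In particular, (9) holds when $T'=0$, and is then the local Weyl law. The commutator of $f(\beta P)$ with a zero order operator of scalar symbol has trace norm $O(\beta^{1-d})$.

(b) The operator $e^{-iT'P}$ moves wave front sets along the homogeneous extension of $\phi_{T'}$ to $T^*\mathcal M\setminus0$.

(c) Let $\Pi_T'$ be the set of fixed points at which $d\phi_T=1$. Near such a point, and for $T'$ near $T$, the flow has a generating function $S(T',x,\xi)$, homogeneous of degree one in $\xi$, with
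$$\phi_{T'}(\partial_\xi S,\xi)=(x,\partial_xS),\qquad\partial_{T'}S=-|\partial_xS|.$$
If $B$ is microsupported near the point, the kernel of $e^{-iT'P}B$ is, up to a smooth term,
$$(2\pi)^{-d}\int e^{i(S-x'\cdot\xi)}\,p(T',x,\xi)\,d\xi.$$
The amplitude $p$ is classical and of order zero. At $T'=T$ its leading part, $p_0$, equals $u_Tb$ on $\Pi'_T$.

The number of $\omega_j$ below $\omega$ is at most $C\omega^d$. By approximation it is therefore enough to take $f\in C_c^\infty(0,\infty)$.

Next I localise $B$. If $e_j$ are the eigenmodes, Cauchy's inequality gives
$$\big|{\rm Tr}\big(e^{-iT'P}Bf(\beta P)\big)\big|\le\sum_j|f(\beta\omega_j)|\,\|Be_j\|\le\big({\rm Tr}\,|f|(\beta P)\big)^{1/2}\big({\rm Tr}\,B^*B|f|(\beta P)\big)^{1/2}.$$
By (a), the upper limit of the modulus of the left side of (9) is at most $C_f\|b\|_{L^2(\mu)}$. The right side obeys the same bound. So it suffices to treat a set of symbols that is dense in $L^2$.

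Now $\Pi_T\setminus\Pi'_T$ has measure zero. Near any of its points, some component of $\phi_T-1$ has non-zero differential, so that $\Pi_T$ lies locally in a hypersurface. By a partition of unity, I may therefore assume that $B$ is microsupported in a small neighbourhood either of a point outside $\Pi_T$ or of a point of $\Pi'_T$.

In the first case, (b) provides a zero order operator $B'$, of scalar symbol, such that $B(1-B')$ and $B'e^{-iT'P}B$ are both smoothing, uniformly for $T'$ near $T$. Insert $B'$ after $B$, commute it past $f(\beta P)$ and cycle the trace. By (a), the trace is $O(\beta^{1-d})$. Both sides of (9) then vanish.

In the second case, use (a) and (c), and rescale $\xi\to\xi/\beta$. With the ordinary fibre trace, the left side of (9) becomes
$$\frac1{(2\pi)^d}\int e^{i\Phi_{T'}/\beta}\,{\rm Trace}(p_0)\,f(|\xi|_{x'})\,dx\,d\xi+O(\beta),$$
where $\Phi_{T'}=S-x\cdot\xi$ and $x'=\partial_\xi S$.

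The critical points of $\Phi_T$ are exactly the fixed points of $\phi_T$. By Euler's relation, $\Phi_T$ vanishes at them. Its other zeros form a hypersurface, of measure zero.

Do the radial $\xi$ integral first. Since $\Phi_{T'}$ is homogeneous, this is the Fourier transform of a smooth, compactly supported function, evaluated at $\Phi_{T'}(x,\xi/|\xi|)/\beta$. Where $\Phi_T\ne0$, the argument tends to infinity and the transform tends to zero. At a fixed point, (c) gives
$$\Phi_{T'}=-(T'-T)\big(|\xi|+o(1)\big).$$
The phase factor then tends to $e^{-iy|\xi|}$ if $y$ is finite, and the transform tends to zero if it is not.

Dominated convergence in the remaining variables gives (9). The constant is the same as in the case $T'=0$.

## Appendix B. The limit law

The space $X$ is $SL(2,\mathbb R)/\Gamma_\psi$, where $\Gamma_\psi$, the stabiliser of $\psi$, has index 1 or 3 in $SL(2,\mathbb Z)$. I use two known results.

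The first is the equidistribution of long horocycles, [18,19]. For bounded continuous $\varphi$ on $X$, the mean of
$$\varphi\left(\begin{pmatrix}\delta^{1/2}&0\\0&\delta^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}\Gamma_\psi\right)$$
over any fixed interval of $s$ tends to $\int_X\varphi$ as $\delta\to0$. The argument of $\varphi$ is the pair $(\Lambda_s,\psi)$.

The second is Siegel's formula, [20]. For $g\ge0$, the mean of $\sum_{v\ne0}g(v)$ over lattices is $\int g\,d^2v$. For the sum over primitive vectors it is $6\pi^{-2}\int g\,d^2v$.

*Convergence.* The function $F_j$ is not continuous, so it must be cut off. On the right half plane, put
$$f_j(v)=\frac1{v^j\,{\rm Re}\,v},\qquad g=\min(1,|f_j|).$$
In polar coordinates,
$$|f_j|^{3/4}=|v|^{-3(j+1)/4}(\cos\theta)^{-3/4}.$$
For $j\ge2$ this is integrable over $|v|\ge1$. Hence $g$ is integrable. By Siegel's formula, $F_j$ converges absolutely almost everywhere on $X$.

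Let $E_\nu$ be the part of the half plane where ${\rm Re}\,v<\nu$ or $|v|>1/\nu$. Define $F_j^\nu$ by inserting into the sum a continuous cutoff, with values in $[0,1]$, which equals 1 outside $E_\nu$ and has compact support in the open half plane. Then $F_j^\nu$ is continuous on $X$, so $F_j^\nu(\Lambda_s,\psi)$ converges in distribution. Moreover,
$$\min(1,|F_j-F_j^\nu|)\le\sum_{v\in\Lambda\cap E_\nu}g(v).$$

The mean of the right side over $X$ is $\int_{E_\nu}g$. For $\Lambda=\Lambda_s$ it has period 1 in $s$. Its mean over a period, found by unfolding the sum over $n$, is
$$\sqrt\delta\sum_{m\ge1}\int_{-\infty}^\infty(g\,1_{E_\nu})(m\sqrt\delta+iu)\,du\le\int_{E_{2\nu}}g\,d^2v\qquad(\delta\le1,\ \nu\le\tfrac12).$$
The inequality holds because $g$ decreases with ${\rm Re}\,v$, and because moving a point of $E_\nu$ to the left by at most $\sqrt\delta$, within the half plane, leaves it in $E_{2\nu}$.

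Both means tend to zero with $\nu$, uniformly in $\delta$. So the cutoff changes $F_j$ arbitrarily little in probability, and $F_j(\Lambda_s,\psi)$ converges in distribution to $F_j$. This proves (18).

*Tails.* A lattice of unit covolume has at most one primitive vector, $v_0$, with $|v_0|<1$ and ${\rm Re}\,v_0>0$. Its positive multiples contribute
$$F^\flat={\rm Li}_{d+1}(\psi(v_0))\,f_d(v_0)$$
to $F_d$. Set $F^\flat=0$ if there is no such vector.

The remainder, $F^\sharp=F_d-F^\flat$, involves only vectors with $|v|\ge1$. By subadditivity and Siegel's formula, the mean of $|F^\sharp|^{3/4}$ is at most $\int_{|v|\ge1}|f_d|^{3/4}$, which is finite. Hence
$${\rm Prob}(|F^\sharp|>x)=O(x^{-3/4})=o(x^{-\alpha}),$$
since $\alpha\le2/3$.

Because $v_0$ is unique, the probability that it lies in a given subset of the half disc is exactly $6/\pi^2$ times the area of that subset. Now ${\rm Re}\,f_d=|v|^{-d-1}\cos d\theta/\cos\theta$. The part of the half disc where $\pm{\rm Re}\,f_d>x$ therefore has area
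$$\frac12\int_{-\pi/2}^{\pi/2}\min\Big(1,\;x^{-\alpha}\Big(\pm\frac{\cos d\theta}{\cos\theta}\Big)_+^\alpha\Big)\,d\theta\sim\tfrac12I_\pm\,x^{-\alpha}.$$

If $\psi$ is trivial, the factor multiplying $f_d$ in $F^\flat$ is $\zeta(d+1)$. Otherwise, exactly one of the three characters has $\psi(v_0)=1$. The factor is then $\zeta(d+1)$ with probability $1/3$, and $-c\,\zeta(d+1)$ with probability $2/3$.

This gives (19) and (20) for $F^\flat$. The tail of $F^\sharp$ is of lower order, so they hold for $F_d$ as well.

## References

1. Cardy, J. *Quantum revivals in conformal field theories in higher dimensions*, arXiv:1603.08267.
2. Cardy, J. *Thermalization and revivals after a quantum quench in conformal field theory*, Phys. Rev. Lett. **112** (2014) 220401.
3. Dowker, J.S. *Quantum revivals in free field CFT*, arXiv:1605.01633.
4. Bettin, S. and Conrey, J.B. *Period functions and cotangent sums*, Algebra Number Theory **7** (2013) 215.
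5. Dorigoni, D. and Kleinschmidt, A. *Resurgent expansion of Lambert series and iterated Eisenstein integrals*, arXiv:2001.11035.
6. Benjamin, N., Lee, J., Pal, S., Simmons-Duffin, D. and Xu, Y. *Angular fractals in thermal QFT*, arXiv:2405.17562.
7. Duistermaat, J.J. and Guillemin, V.W. *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. **29** (1975) 39.
8. Safarov, Yu. and Vassiliev, D. *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators* (AMS, 1997).
9. Zelditch, S. *Kuznecov sum formulae and Szegő limit formulae on manifolds*, Comm. Partial Diff. Eqns. **17** (1992) 221.
10. Besse, A.L. *Manifolds all of whose Geodesics are Closed* (Springer, 1978).
11. Weinstein, A. *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. **44** (1977) 883.
12. Colin de Verdière, Y. *Sur le spectre des opérateurs elliptiques à bicaractéristiques toutes périodiques*, Comment. Math. Helv. **54** (1979) 508.
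13. Marklof, J. *Limit theorems for theta sums*, Duke Math. J. **97** (1999) 127.
14. Dolgopyat, D. and Fayad, B. *Limit theorems for toral translations*, Proc. Sympos. Pure Math. **89** (2015) 227.
15. Bettin, S. and Drappeau, S. *On quantum modular forms of non-zero weights*, arXiv:2210.07854.
16. Borda, B., Frühwirth, L. and Hauke, M. *Limit laws for cotangent and Diophantine sums*, arXiv:2308.12085.
17. Zworski, M. *Semiclassical Analysis* (AMS, 2012).
18. Sarnak, P. *Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series*, Comm. Pure Appl. Math. **34** (1981) 719.
19. Marklof, J. and Strömbergsson, A. *The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems*, Ann. Math. **172** (2010) 1949, section 5.
20. Siegel, C.L. *A mean value theorem in geometry of numbers*, Ann. Math. **46** (1945) 340.
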